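\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=1.4in,vmargin=1.4in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{A short proof of large deviations for deterministic walks in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deterministic walk in a random environment follows arrows that are attached at random, once and for all, to the sites of $\Z^d$. Matic's theorem concerns arrows that are bounded, elliptic and have finite-range dependence. It says that the probability of moving at speed at least $k$ in a given direction has an exponential rate of decay, concave in $k$. We give a short proof, based on one supermultiplicative inequality for hitting times. The proof covers every speed except the critical one, beyond which the rate is $-\infty$. We show that the limit exists at the critical speed too if the environment is iid, and that in general it need not exist there.
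\end{abstract}

\section{Introduction}

Let $(\eta_z)_{z\in\Z^d}$ be a stationary random field with values in $\Z^d$. The deterministic walk in the environment $\eta$ is the sequence
$$X_0=0,\qquad X_{n+1}=X_n+\eta_{X_n}.$$
The main theorem of Matic \cite[Theorem 2.1]{matic} states that, for a unit vector $l$ and $k>0$, the limit
\begin{equation}\label{limit}
\phi^l(k)=\lim_{n\to\infty}\frac1n\log\P(X_n\cdot l\geq nk)
\end{equation}
exists and is concave in $k$. Our purpose is to give a short, self-contained proof of this result, which is Theorem \ref{main} below. It has the following consequence, which is \cite[Theorem 1.2]{matic}.

\begin{theorem}\label{mgf}
If conditions (i)--(iii) of Section \ref{defs} hold, then
$$\Lambda(\lambda)=\lim_{n\to\infty}\frac1n\log\E\left[e^{\lambda\cdot X_n}\right]$$
exists for every $\lambda\in\R^d$, and $\Lambda$ is finite and convex.
\end{theorem}

Averaged large deviations for random walks in random environments were obtained by Varadhan \cite{varadhan} and Rassoul-Agha \cite{rassoul}. Their results require the walk to be random in each fixed environment, so they do not apply here. Matic and Sivakoff \cite{ms} proved (\ref{limit}) for a walk with several arrows at each site, in an iid environment on $\Z$, by a surgery on the environment. For the present model we know of no earlier proof other than the one in \cite{matic}.

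The outline of our argument is Matic's: pass to hitting times of hyperplanes, and join two pieces of the walk by a corridor of prescribed steps. Three observations shorten it.

First, the walk started from a point of a trajectory retraces the rest of that trajectory. Cutting at the lowest point therefore removes all backtracking, at the price of a union bound. Hammersley and Welsh \cite{hw} used this cut for self-avoiding walks. It also occurs at the end of the proof of \cite[Lemma 4.2]{matic}, after a decomposition by crossings of a hyperplane and a conditioning on the environment near a random piece of the path. Neither of those steps is needed. Second, a ball whose arrows point inward traps the walk. This replaces the construction of a loop by induction on the dimension. Third, one inequality for a mixture of two speeds gives both the limit and its concavity, with no study of the one-sided continuity of the upper and lower limits.

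The statement in \cite{matic} needs one correction. Let $k^*$ be the speed beyond which the rate is $-\infty$. The limit (\ref{limit}) is asserted there for all $k>0$, but the last step of the proof leaves out $k=k^*$. We show that the assertion is false at $k^*$ for some environments. Thus Theorem \ref{main} is as much of the statement as is true in general. The continuous-time model of \cite[Theorem 1.1]{matic} is not treated in this paper.

Section \ref{defs} contains the assumptions and the main theorem. The trap is built in Section \ref{trap}, hitting times are estimated in Section \ref{hitting}, and both theorems are proved in Section \ref{ld}. Section \ref{sharp} is not used in these proofs. It deals with the critical speed and with the form of the assumptions.

\section{Definitions and Assumptions}\label{defs}

\begin{definition}
A finite set $U\subseteq\Z^d$ is {\em nice} if $\max_{u\in U}u\cdot e>0$ for every unit vector $e\in\R^d$.
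\end{definition}

We assume that the stationary field $\eta$ has the following properties, for some positive constants $L$, $M$, $c$ and some nice set $U$.
\begin{enumerate}
\item[(i)] {\em Bounded steps:} $|\eta_z|\leq L$ for all $z$.
\item[(ii)] {\em Finite-range dependence:} the restrictions of $\eta$ to two sets at distance greater than $M$ are independent.
\item[(iii)] {\em Ellipticity:} $\P(\eta_z=u\mid\eta_w,\ w\neq z)\geq c$ almost surely, for all $z$ and all $u\in U$.
\end{enumerate}

\noindent{\em Remark.} These are the conditions in the form in which \cite{matic} uses them (see the proofs of Theorems 2.1 and 3.2 there). Their wording in that paper is looser: (ii) is written for one site against the complement of its $M$-ball, and (iii) conditions only on the other sites of that ball. Examples \ref{ex3} and \ref{ex2} show that each of these wordings, taken literally, makes the theorem false.

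\begin{theorem}\label{main}
Assume (i)--(iii). For each unit vector $l$, the function
$$\phi^l(k)=\limsup_{n\to\infty}\frac1n\log\P(X_n\cdot l\geq nk)$$
from $(0,\infty)$ to $[-\infty,0]$ is concave. The number $k^*=\sup\{k:\phi^l(k)>-\infty\}$ lies in $(0,L]$, and the limit (\ref{limit}) exists for every $k\neq k^*$.
\end{theorem}

An event is {\em determined by} a set of sites if it is measurable with respect to the arrows at those sites. Suppose that $F$ is finite, that $v_z\in U$ for $z\in F$, and that $A$ is determined by the sites outside $F$. Applying (iii) to one site after another gives
\begin{equation}\label{force}
\P\left(A\cap\{\eta_z=v_z\mbox{ for all }z\in F\}\right)\geq c^{|F|}\,\P(A).
\end{equation}
The vectors of $U$ have length at most $L$, so by compactness
$$\kappa=\min_{|e|=1}\max_{u\in U}u\cdot e\in(0,L].$$
We fix the unit vector $l$ and call $x\cdot l$ the {\em height} of $x$. We also fix $u\in U$ with $u\cdot l\geq\kappa$, and an integer $r>M/\kappa$.

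\section{Existence of a Trap}\label{trap}

\begin{lemma}\label{traplemma}
There are a finite set $S\subseteq\Z^d$ containing $0$ and vectors $v_z\in U$, $z\in S$, such that $z\cdot l\geq0$ and $z+v_z\in S$ for all $z\in S$.
\end{lemma}
\noindent{\bf Proof.}
Let $R=L^2/\kappa\geq L$. For each lattice point $z$ with $|z|\leq R$, choose $v_z\in U$ with $v_z\cdot z\leq-\kappa|z|$. Then
$$|z+v_z|^2\leq|z|^2-2\kappa|z|+L^2\leq\max\{L^2,R^2-L^2\}\leq R^2,$$
because a convex function of $|z|\in[0,R]$ is largest at an endpoint. So these arrows map the lattice ball into itself. Translate the ball and its arrows so that one of its lowest lattice points is at $0$. \hfill$\Box$

\section{Hitting Times of Hyperplanes}\label{hitting}

For $a\geq0$ and an integer $n\geq0$, let
$$T_a=\inf\{j\geq0:X_j\cdot l\geq a\},\qquad q_n(a)=\P(T_a\leq n).$$
The probability $q_n(a)$ is non-decreasing in $n$ and non-increasing in $a$. The event $\{T_a\leq n\}$ is the disjoint union of the events
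$$A_x=\{T_a\leq n,\ X_{T_a}=x\},\qquad x\in\Z^d,\quad x\cdot l\geq a.$$
Each $A_x$ is determined by the sites of height less than $a$, since the walk uses no other arrows before time $T_a$.

\begin{lemma}\label{compare}
We have $c^{|S|}q_n(a)\leq\P(X_n\cdot l\geq a)\leq q_n(a)$.
\end{lemma}
\noindent{\bf Proof.}
The upper bound is clear. All sites of $x+S$ have height at least $a$. By (\ref{force}), the event that $A_x$ occurs and $\eta_{x+z}=v_z$ for all $z\in S$ has probability at least $c^{|S|}\P(A_x)$. On this event the walk stays in $x+S$ from time $T_a$ on, so $X_n\cdot l\geq a$. Sum over $x$. \hfill$\Box$

\begin{lemma}\label{glue}
For all $a,b\geq0$ and all integers $n,m\geq0$,
$$q_{n+r+m}(a+b)\geq\frac{c^r}{(2Lm+1)^d}\,q_n(a)\,q_m(b).$$
\end{lemma}
\noindent{\bf Proof.}
Let $B_y$ be the event that the walk started at $y$ reaches height at least $y\cdot l+b$ within $m$ steps, without first going below height $y\cdot l$. This event is determined by the sites of height at least $y\cdot l$, and $\P(B_y)=\P(B_0)$ by stationarity.

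If $T_b\leq m$, let $y$ be a lowest point among $X_0,\dots,X_{T_b}$. Then $y\cdot l\leq0$, and the walk started at $y$ follows the rest of this trajectory, so $B_y$ occurs. Since $|y|\leq Lm$, the union bound gives
\begin{equation}\label{cut}
q_m(b)\leq(2Lm+1)^d\,\P(B_0).
\end{equation}

Now take $x$ with $x\cdot l\geq a$ and put $y=x+ru$. As $y\cdot l>a+M$, the events $A_x$ and $B_y$ are independent by (ii). Their intersection is determined by the sites outside the corridor $F=\{x,x+u,\dots,x+(r-1)u\}$, whose heights lie in $[a,y\cdot l)$. By (\ref{force}),
$$\P\left(A_x\cap B_y\cap\{\eta_z=u\mbox{ for all }z\in F\}\right)\geq c^r\,\P(A_x)\,\P(B_0).$$
On the event on the left, the walk reaches $x$ by time $n$, arrives at $y$ in $r$ more steps, and gains height $b$ in at most $m$ further steps. Hence $T_{a+b}\leq n+r+m$. Sum over $x$ and use (\ref{cut}). \hfill$\Box$

\section{Large Deviations Estimates}\label{ld}

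\noindent{\bf Proof of Theorem \ref{main}.}
Let $\overline\phi(k)$ and $\underline\phi(k)$ be the upper and lower limits of $\frac1n\log q_n(nk)$. By Lemma \ref{compare} they are also the upper and lower limits of $\frac1n\log\P(X_n\cdot l\geq nk)$, so $\phi^l=\overline\phi$. We claim that for $k_1,k_2>0$ and $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$,
\begin{equation}\label{mix}
\underline\phi(k)\geq\alpha_1\overline\phi(k_1)+\alpha_2\overline\phi(k_2)\qquad\mbox{whenever }0<k<\alpha_1k_1+\alpha_2k_2.
\end{equation}
Take integers $m_1,m_2$ so large that $\sum_i\alpha_ik_im_i/(m_i+r)>k$, and put $N_i=\lfloor\alpha_in/(m_i+r)\rfloor$. Then $\sum_iN_i(m_i+r)\leq n$, and $\sum_iN_im_ik_i\geq nk$ for large $n$. Start from $q_0(0)=1$ and, for $i=1,2$, apply Lemma \ref{glue} $N_i$ times with $m=m_i$ and $b=m_ik_i$. For large $n$ this gives
$$q_n(nk)\geq\prod_{i=1}^2\left(\frac{c^r\,q_{m_i}(m_ik_i)}{(2Lm_i+1)^d}\right)^{N_i},$$
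and therefore
$$\underline\phi(k)\geq\sum_{i=1}^2\frac{\alpha_i}{m_i+r}\log\frac{c^r\,q_{m_i}(m_ik_i)}{(2Lm_i+1)^d}.$$
Letting each $m_i\to\infty$ along a sequence that realizes $\overline\phi(k_i)$ proves (\ref{mix}).

For concavity, let $k_1<k_2$, $0<\alpha<1$ and $k=\alpha k_1+(1-\alpha)k_2$. Then (\ref{mix}) applies with every $\alpha_1\in(0,\alpha)$. Letting $\alpha_1\uparrow\alpha$ gives $\overline\phi(k)\geq\alpha\overline\phi(k_1)+(1-\alpha)\overline\phi(k_2)$.

Prescribing the arrow $u$ at $0,u,\dots,(n-1)u$ shows that $\P(X_n\cdot l\geq n\kappa)\geq c^n$. With (i), this gives $\kappa\leq k^*\leq L$. If $k>k^*$, then $\underline\phi(k)=\overline\phi(k)=-\infty$. If $k<k^*$, apply (\ref{mix}) with $k_1=k$ and with some $k_2>k$ for which $\overline\phi(k_2)$ is finite. Letting $\alpha_1\uparrow1$ gives $\underline\phi(k)\geq\overline\phi(k)$. \hfill$\Box$

\vspace{0.4cm}

\noindent{\bf Proof of Theorem \ref{mgf}.}
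We use Laplace's method, as in \cite{matic}. The case $\lambda=0$ is trivial, so let $\lambda=\theta l$ with $\theta>0$, and put
$$\Lambda(\lambda)=\max\Big\{0,\ \sup_{k>0}\big(\theta k+\phi^l(k)\big)\Big\}.$$
Since $\phi^l$ is non-increasing, omitting $k=k^*$ does not change the supremum. For $k\geq0$ and $\delta>0$,
$$e^{n\theta k}\,\P(X_n\cdot l\geq nk)\leq\E\left[e^{\lambda\cdot X_n}\right]\leq e^{n\theta\delta}+\sum_{1\leq j\leq L/\delta}e^{n\theta(j+1)\delta}\,\P(X_n\cdot l\geq nj\delta).$$
Also $\P(X_n\cdot l\geq0)\geq c^{|S|}$ by Lemma \ref{compare}. Hence the lower limit of $\frac1n\log\E[e^{\lambda\cdot X_n}]$ is at least $\Lambda(\lambda)$, and the upper limit is at most $\Lambda(\lambda)+\theta\delta$. Let $\delta\to0$. The limit lies in $[0,L|\lambda|]$, and it is convex because it is a limit of convex functions. \hfill$\Box$

\vspace{0.4cm}

The bounds for general sets in \cite[Theorem 5.2]{matic} now follow as they do there. Let $\Lambda^*$ be the convex conjugate of $\Lambda$, and let $\mathcal E$ be the set of its exposed points. Whenever $\Lambda$ exists and is finite everywhere, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz} gives, for closed $C$ and open $G$,
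$$\limsup_{n\to\infty}\frac1n\log\P\Big(\frac{X_n}n\in C\Big)\leq-\inf_C\Lambda^*,\qquad\liminf_{n\to\infty}\frac1n\log\P\Big(\frac{X_n}n\in G\Big)\geq-\inf_{G\cap\mathcal E}\Lambda^*.$$
Moreover, $\phi^l(\kappa)\geq\log c$ implies $\Lambda(\lambda)\geq\kappa|\lambda|+\log c$. So $\Lambda^*(x)\leq-\log c$ for $|x|\leq\kappa$.

\section{Sharpness of the Statement}\label{sharp}

\subsection{Environments with no exceptional speed}

Let $K=\max\{v\cdot l:\P(\eta_0=v)>0\}$. Clearly $k^*\leq K$, with equality if $U$ contains a vector of height $K$. In the iid case we may take $U$ to be the whole support of $\eta_0$, so the next theorem applies.

\begin{theorem}\label{endpoint}
Assume (i)--(iii). If $k^*=K$, then the limit (\ref{limit}) exists for every $k>0$.
\end{theorem}
\noindent{\bf Proof.}
Only $k=K$ remains. The number $s_n=\P(X_n\cdot l\geq nK)$ is the probability that each of the first $n$ steps gains height exactly $K$. Split $n+r+m$ such steps at $x=X_n$ and $y=X_{n+r}$. The first part is determined by the sites below $x$, and the last part by the sites not below $y$. These parts are independent, since $rK>M$. Given $x$, there are at most $D=(2Lr+1)^d$ choices of $y$, so $s_{n+r+m}\leq Ds_ns_m$. Thus $(Ds_{n-r})_{n\geq r}$ is submultiplicative, and Fekete's lemma gives the limit. \hfill$\Box$

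\subsection{One-dependent sequences}

Two of our examples use the following lemma. The construction is in the spirit of Aaronson, Gilat, Keane and de Valk \cite{agkv}. Positivity is proved by the induction familiar from the Lov\'asz local lemma; see \cite{shearer}.

Let $\mathcal A$ be an alphabet of at most four letters, let $*$ be an extra symbol called a blank, and let $\varepsilon=1/16$. Given a function $\pi$ from words over $\mathcal A$ to $[0,1]$, define
$$g(w_1\dots w_n)=\varepsilon^n\prod_{1\leq i\leq j\leq n}\pi(w_i\dots w_j),\qquad g(\emptyset)=1.$$

\begin{lemma}\label{onedep}
There is a stationary one-dependent sequence $(\xi_z)_{z\in\Z}$ with values in $\mathcal A\cup\{*\}$ such that $\P(\xi_1\dots\xi_n=w)=g(w)$ for every $w\in\mathcal A^n$.
\end{lemma}
\noindent{\bf Proof.}
Extend $g$ to words with blanks as follows. Replace each blank either by a letter or by a cut. Multiply the values of $g$ on the resulting pieces, with a factor $-1$ for each inserted letter, and sum over all choices. Sorting the terms by the choice made at one blank gives, for all words $V$ and $W$,
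\begin{equation}\label{ie}
g(V{*}W)+\sum_{a\in\mathcal A}g(VaW)=g(V)g(W).
\end{equation}
With $V$ or $W$ empty, (\ref{ie}) is the consistency condition for the law of a stationary sequence. In general it says that the two sides of a site are independent, which is one-dependence. So it suffices to prove $g\geq0$.

We show by induction on the number of blanks in $V$ that $g(V)\geq0$ and
$$0\leq g(Vaw)\leq2\varepsilon\,g(V)g(w)$$
for all letters $a$ and blank-free words $w$. By (\ref{ie}), these inequalities imply
\begin{equation}\label{half}
\tfrac12g(V)g(w)\leq g(V{*}w)\leq g(V)g(w).
\end{equation}
If $V$ has no blank, then $g(Vaw)\leq\varepsilon g(V)g(w)$ by the definition of $g$. Otherwise write $V=V'{*}v$ with $v$ blank-free. Then (\ref{half}) for $V'$ gives $g(V)\geq\frac12g(V')g(v)\geq0$ and
$$0\leq g(V'{*}vaw)\leq g(V')g(vaw)\leq\varepsilon\,g(V')g(v)g(w)\leq2\varepsilon\,g(V)g(w).$$
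This completes the induction. \hfill$\Box$

\subsection{Counterexamples}

In all three examples $d=1$, $l=1$ and $U=\{-1,1\}$.

\begin{example}\label{ex1}
There is an environment satisfying (i)--(iii) for which the limit (\ref{limit}) fails to exist at some $k$, necessarily $k=k^*$.
\end{example}
\noindent{\bf Proof.}
Let $m_j=2^{4^j}$ for $j\geq1$, and let $k=3+\sum_j1/m_j\in(3,4)$. The fractional part $\delta_j$ of $m_jk$ satisfies $0<\delta_j\leq2m_j^{-3}$. Take $\mathcal A=\{0,1\}$. For a word $v$ of length $s+1$ that begins and ends with $1$ and contains $m+1$ ones, set
$$\pi(v)=\begin{cases}0&\mbox{if }s\geq mk+1,\\ e^{-m^2}&\mbox{if }mk\leq s<mk+1\mbox{ and }m\in\{m_1,m_2,\dots\}.\end{cases}$$
In all other cases set $\pi(v)=1$. Let $\xi$ be given by Lemma \ref{onedep}. Put $\zeta_z=3$ if $\xi_z\xi_{z+1}\dots$ begins with $1001$, put $\zeta_z=4$ if it begins with $10001$, and put $\zeta_z=0$ otherwise. Independently at each site, let $\eta_z$ be $\zeta_z$, $1$ or $-1$, each with probability $1/3$. Then (i)--(iii) hold with $L=4$, $M=5$ and $c=1/3$.

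Call the steps of size $3$ or $4$ long. Almost surely, any $m$ consecutive long steps cover a distance less than $mk+1$. Every other step is at most $1<k-2$. If exactly $h\geq1$ of the first $n$ steps are not long, then the long steps form at most $h+1$ runs, so
$$X_n<(n-h)k+(h+1)+h(k-2)\leq nk.$$
Thus $X_n\geq nk$ requires $n$ long steps. For $n=m_j$, the word $\xi_0\dots\xi_{X_n}$ must then be one of at most $2^n$ words, each with $\pi\leq e^{-n^2}$. Hence $\P(X_n\geq nk)\leq2^ne^{-n^2}$, and the lower limit in (\ref{limit}) is $-\infty$.

Next let $n=m_j^3<m_{j+1}$. Let $w=w_0\dots w_{x_n}$ have its ones exactly at the positions $x_i=\lceil ik\rceil$, $0\leq i\leq n$. With $e_i=x_i-ik\in[0,1)$ we have
$$x_{i+m}-x_i-mk=e_{i+m}-e_i\in(-1,1),$$
so no subword of $w$ has $\pi=0$. For $m=m_t$ with $t\leq j$, this difference is either $1-\delta_t$ or $-\delta_t$, and only the first case contributes a factor $e^{-m^2}$ to $g(w)$. The sum of the differences over $0\leq i\leq n-m$ telescopes to at most $m$. So the first case occurs at most $m_t+n\delta_t$ times. Since
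$$\sum_{t\leq j}m_t^2(m_t+n\delta_t)\leq\sum_{t\leq j}\Big(m_t^3+\frac{2n}{m_t}\Big)\leq3n,$$
we get $g(w)\geq\varepsilon^{4n+1}e^{-3n}$. Given $\xi_0\dots\xi_{x_n}=w$, the walk follows $x_0,\dots,x_n$ with probability $3^{-n}$, and $x_n\geq nk$. Hence the upper limit in (\ref{limit}) is finite. \hfill$\Box$

\begin{example}\label{ex2}
Concavity can fail if (i) and (ii) hold but the conditioning in (iii) is only on the sites $w$ with $0<|w-z|\leq M$.
\end{example}
\noindent{\bf Proof.}
Take $\mathcal A=\{-1,0,1,2\}$. Let $\pi$ be $0$ on non-constant words of length $7$, let it be $\varepsilon$ on the one-letter word $2$, and let it be $1$ otherwise. Put $\eta_z=\xi_z$ if neither $\xi_z$ nor $\xi_{z+1}$ is blank, and $\eta_z=0$ otherwise. Then (ii) holds with $M=2$. Every pattern in $\mathcal A^5$ has positive probability for $(\eta_{-2},\dots,\eta_2)$, so the weakened form of (iii) holds.

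Suppose that $X_n\geq a$ for an integer $a>n\geq6$. For each $y\in\{0,\dots,a-1\}$, the walk has made a positive step from $y-1$ or from $y$, so $\xi_y$ is not blank. The word $\xi_0\dots\xi_{a-1}$ is therefore constant, with a positive letter. The letter $1$ would give $X_n=n<a$, so the letter is $2$. Hence $\P(X_n\geq3n/2)\leq\varepsilon^{3n}$. On the other hand, constant words give $\P(X_n\geq n)\geq\varepsilon^{n+1}$ and $\P(X_n\geq2n)\geq\varepsilon^{4n}$. Therefore
$$\phi^l(3/2)\leq3\log\varepsilon<\tfrac52\log\varepsilon\leq\tfrac12\big(\phi^l(1)+\phi^l(2)\big),$$
and $\phi^l$ is not concave. \hfill$\Box$

\begin{example}\label{ex3}
Concavity can fail if (i) and (iii) hold but (ii) is required only when one of the two sets is a single site.
\end{example}
\noindent{\bf Proof.}
Let $\sigma_z$ equal $3$ with probability $\delta$, and each of $-1,1,2$ with probability $(1-\delta)/3$. Let $\tau_z$ be uniform on $\{0,1\}$, and let $J$ be uniform on $\{2,3\}$. Take all these variables independent. Put $\eta_z=\sigma_z$ if $\sigma_z=\pm1$, or if $\tau_z=1$ and $\tau_{z+\sigma_z}=1(\sigma_z=J)$. Otherwise put $\eta_z=0$. Condition (iii) is clear. Given $J$, the field has range of dependence $3$, and the law of $\eta_z$ does not depend on $J$. So $\eta_z$ is independent of $(\eta_w)_{|w-z|>3}$.

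A step of size $5-J$ lands where $\tau=0$, so the next step is at most $1$. If $J=2$, this gives $X_n\leq2n+1$. If $J=3$, a trajectory of at most $n$ steps, $j$ of them of size $3$, advances at most $\frac32(n+j)+\frac12$. Now $X_n$ is the endpoint of a self-avoiding initial part of the walk, and there are at most $4^{n+1}$ possible such parts. So for $k>2$ and large $n$, the event $X_n\geq nk$ requires $j\geq n/3$ and has probability at most $4^{n+1}\delta^{n/3}$. On the other hand, repeating the step $J$ gives
$$\P(X_n\geq2n)\geq\frac14\Big(\frac{1-\delta}6\Big)^n,\qquad\P(X_n\geq3n)\geq\frac14\Big(\frac\delta2\Big)^n.$$
For small $\delta$, the function $\phi^l$ is thus finite on $(0,3]$ and jumps at $k=2$. It is not concave. \hfill$\Box$

\subsection{Open Problems}

Theorem \ref{endpoint} and Example \ref{ex1} leave open exactly which environments have a limit at $k^*$. We also do not know an equally short argument for the continuous-time process with teleports of \cite{matic}. The lowest point of that process ranges over a continuum, so the union bound (\ref{cut}) has no direct analogue.

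\end{document}
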